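# Root-n estimation of volatility functionals for every Hurst index

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate integrated volatility functionals, such as quarticity, from $n$ price observations on a fixed interval. When volatility is driven by a stochastic Volterra equation with unknown smooth coefficients and unknown Hurst index $H\in(0,\frac12]$, we construct a $\sqrt n$-consistent estimator with the Jacod–Rosenbaum asymptotic variance. Leverage and price jumps are allowed. We also show that Hölder regularity alone cannot give this. Over adapted $H$-Hölder volatilities, the minimax rate is exactly $n^{-2H/(2H+1)}$ for every $H<\frac12$.

## 1. The problem and earlier work

A log-price $x$ with spot covariance $c_t$ is observed at the times $i\delta$, where $\delta=1/n$ and $0\le i\le n$. We want to estimate
$$V=\int_0^1 g(c_t)\,dt$$
for a smooth nonlinear $g$. Examples are integrated betas, integrated correlations, and the quarticity, which determines the standard error of realized variance.

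The best previous results are the following.

- Jacod and Rosenbaum [JR] obtained the rate $n^{-1/2}$ when $c$ is an Itô semimartingale. Their asymptotic variance is
$$\Sigma=2\int_0^1\operatorname{tr}\big[(\nabla g(c_t)\,c_t)^2\big]\,dt.$$
It matches the efficiency bound of Clément, Delattre and Gloter [CDG].
- Li, Liu and Xiu [LLX] reached this variance with a multiscale jackknife.
- Li and Liu [LL] extended the efficient theory to long-memory volatility.

Empirical work suggests that volatility is rough, with $H$ near $0.1$ [GJR]. Under rough volatility there are limit theorems for estimators of $H$ [CHLRS] and of the leverage effect [CCWX], both at the rate $n^{-1/(4H+2)}$. For $V$, elementary arguments give the rate $n^{-2H/(2H+1)}$. For quarticity with volatility independent of the price noise, they give $n^{-\min(2H,1/2)}$. At $H=0.1$ these rates are $n^{-1/6}$ and $n^{-1/5}$.

To my knowledge, it has been open whether the rate $n^{-1/2}$ survives for small $H$. Theorem 1 shows that both the rate and the variance $\Sigma$ survive for every $H>0$ in Volterra models. Theorem 2 determines the optimal rate when only Hölder regularity is assumed.

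The main idea comes from Chong, Hoffmann, Liu, Rosenbaum and Szymanski [CHLRS]. In estimating $H$, they meet a bias that they cannot estimate fast enough. They expand it in powers of a scale parameter, with random coefficients that do not depend on the scale, and cancel it using Vandermonde weights and a pilot estimate of $H$.

Here the scale parameter is the sampling step. We prove an expansion in this step through all the orders that matter (Proposition 3). We then extrapolate only the degenerate terms of a Taylor-type estimator, so the cancellation costs no asymptotic variance.

## 2. Results

### The model

Let $W$ be a multidimensional Brownian motion on a filtered space. Let $t_*\le0$, $H\in(0,\frac12]$ and $K(t)=t^{H-1/2}1_{t>0}$. Assume
$$v_t=v_*+\int_{t_*}^tK(t-s)\big(a_s\,ds+\eta(v_s)\,dW_s\big),\qquad x_t=x_0+\int_0^t\mu_s\,ds+\int_0^t\sigma(v_s)\,dW_s+J_t, \tag{1}$$
where $x_t\in\mathbb R^d$, $v_t\in\mathbb R^{d'}$, and:

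- $v$ is continuous and adapted, and $v_*$ is deterministic.
- $a$ and $\mu$ are progressively measurable, with square-integrable paths.
- $\sigma$ and $\eta$ are locally bounded and Borel. On an open set $O\ni v_*$ they are $C^\infty$, and the stacked matrix $\binom{\sigma}{\eta}$ has rank $d+d'$.
- $J_t=\sum_{s\le t}\Delta J_s$, with $\sum_{s\le1}|\Delta J_s|^\beta<\infty$ a.s. for some $\beta\in(0,1)$.

Put $c_t=\sigma\sigma^\top(v_t)$, $f=\operatorname{tr}\sigma\sigma^\top$, and
$$\Omega_0=\Big\{v_t\in O\text{ for all }t\in[t_*,1],\ \int_0^1|\nabla f(v_t)|^2dt>0\Big\}.$$
The function $g$ is $C^\infty$ on an open set of symmetric matrices containing $\sigma\sigma^\top(O)$. The statistician knows only $g$.

The drift $K*a$ can represent any adapted Lipschitz process vanishing at $t_*$, as well as $(t-t_*)^{2H}$. So, with any leverage correlation in $(-1,1)$, the model includes:

- the rough Bergomi model with a positive Lipschitz forward variance curve;
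- the fractional Ornstein–Uhlenbeck model of [GJR], taking $t_*=-1$;
- the rough Heston model, on the event that the variance stays positive.

### The estimator

Let $\pi_n$ be the projection onto the ball of radius $\sqrt\delta\log n$. Write $X^{\otimes2}=XX^\top$ and
$$y_i^m=\frac{\big(\pi_n(x_{i\delta}-x_{(i-m)\delta})\big)^{\otimes2}}{m\delta}.$$

**Pilot for $H$.** For an integer $k$, let $\bar y_j$ be the mean of $\operatorname{tr}y_i^1$ over $jk<i\le(j+1)k$. Put
$$Q(k)=k\delta\sum_{j\ge0:\ (j+2)k\le n}(\bar y_{j+1}-\bar y_j)^2.$$
With $k_n=\lfloor n^{2/3}\rfloor$, define
$$\hat H=\max\Big\{\frac1{\log n},\ \frac12\log_2\frac{Q(2k_n)}{Q(k_n)}\Big\}.$$
Set
$$q=\lfloor1/\hat H\rfloor+2,\quad L=2q,\quad M=3q^2+1,\quad \Lambda=\lceil\log n\rceil,\quad N=ML\Lambda .$$

**Pilot for $c$.** Let $B=\lceil n^{1/4}\rceil$, $i_b=\lfloor bn/B\rfloor$ and $s_b=i_b\delta$. For $0\le b<B$, block $b$ consists of the indices $i_b<i\le i_{b+1}$. For $b\ge1$, let $\hat c_b$ be the mean of $y^1_i$ over block $b-1$, and let $\hat c_0=\hat c_1$. Put $\mathcal B_b=\{i:\ i_b+N\le i\le i_{b+1}\}$.

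**Statistics at step $m\delta$.** For $1\le m\le M$, define
$$Z_i^m(z)=\frac1\Lambda\sum_{k=1}^\Lambda\sum_{l=2}^L\frac1{l!}D^lg(z)\big[y_i^m-z,\ y^m_{i-km}-z,\ \dots,\ y^m_{i-(l-1)km}-z\big],$$
$$S_m=\delta\sum_{b}\sum_{i\in\mathcal B_b}\Big\{g(\hat c_b)+Dg(\hat c_b)[y_i^1-\hat c_b]+Z_i^m(\hat c_b)\Big\}.$$
The linear term always uses the finest step.

**Extrapolation.** For $h>0$, let $w(h)\in\mathbb R^M$ solve the confluent Vandermonde system
$$\sum_mw_m=1,\qquad\sum_mw_m\,m^{2jh}(\log m)^k=0\quad(1\le j\le q,\ 0\le k<3q). \tag{2}$$
By Rolle's theorem, a nontrivial combination of the $M$ functions $1$ and $s^ke^{2jhs}$ has at most $M-1$ real zeros. Hence (2) has a unique solution, which is continuous in $h$. The estimator is
$$\hat V=\sum_{m=1}^Mw_m(\hat H)\,S_m .$$
Set $\hat V=0$ if any expression above is undefined.

**Theorem 1.** *For every $H\in(0,\frac12]$, in restriction to $\Omega_0$,*
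$$\sqrt n\,(\hat V-V)\longrightarrow\sqrt\Sigma\,\mathcal N\quad\text{stably in law},$$
*where $\mathcal N$ is standard normal and independent of the original space. Moreover, $B^{-1}\sum_b2\operatorname{tr}[(\nabla g(\hat c_b)\hat c_b)^2]\to\Sigma$ in probability on $\Omega_0$.*

This is an asymptotic statement for each fixed model. The tuning constants are chosen to keep the proof short and are not meant for practical use.

### Hölder classes

Fix $H\in(0,\frac12)$, $p\in[2,\infty)$ and $C_0>0$. Let $\mathcal H$ be the class of scalar models $x_t=\int_0^t\sigma_s\,dW_s$, on arbitrary filtered spaces, with $\sigma$ continuous and adapted, such that $c=\sigma^2$ satisfies
$$\tfrac12\le c_t\le2,\qquad\|c_t-c_s\|_p\le C_0|t-s|^H .$$

**Theorem 2.** *If $g\in C^2([\frac12,2])$ and $g''(1)\ne0$, then*
$$\inf_{T_n}\ \sup_{\mathcal H}\ E|T_n-V|\asymp n^{-2H/(2H+1)},$$
*where the infimum is over all estimators based on $(x_{i\delta})_{i\le n}$.*

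For quadratic functionals in classical nonparametric models, the root-$n$ threshold is smoothness $\frac14$ [BR]. For adapted volatility, root-$n$ estimation fails at every smoothness below $\frac12$.

## 3. Reductions for Theorem 1

We write $\lesssim$ for inequality up to a constant independent of $n$ and of the time variables. Until §5.3, $q$ is a fixed integer with $qH>1$.

**Localization and drifts.** Fix a compact set $\mathcal C\subset O$ with $v_*$ in its interior. Let $\tau$ be the first time that $v$ leaves this interior or $\int(|a|^2+|\mu|^2)$ reaches a given level, with $\mu=0$ before time $0$. Countably many events $\{\tau>1\}$ cover $\Omega_0$, so it suffices to work on one of them.

Replace $\sigma,\eta$ by $C_c^\infty$ functions that agree with them on $\mathcal C$. By the rank condition, before $\tau$ we have $\mu_s=\sigma(v_s)\lambda_s$ and $a_s=\eta(v_s)\lambda_s$, with $\int^\tau|\lambda|^2$ bounded. By Girsanov's theorem, $W+\int^{\cdot\wedge\tau}\lambda_s\,ds$ is a Brownian motion under an equivalent measure.

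The driftless Volterra equation driven by this Brownian motion has Lipschitz coefficients. Its solution agrees with $v$ up to $\tau$, by the singular Gronwall inequality. Convergence in probability and stable convergence are preserved by equivalent changes of measure. We may therefore assume
$$a=\mu=0,\qquad\sigma,\eta\in C_c^\infty .$$

The Burkholder–Davis–Gundy (BDG) inequality now gives $\|v_t-v_s\|_p\lesssim|t-s|^H$ for all $p$. Without jumps and without $\pi_n$, it also gives
$$\|\hat c_b-c_u\|_p\lesssim n^{-H/4}+n^{-3/8}\lesssim n^{-H/4},\qquad u\in[s_b,s_{b+1}]. \tag{3}$$
Hence $\max_b|\hat c_b-c_{s_b}|\to0$ in probability.

**Jumps.** Put $\vartheta=\sqrt\delta\log n$. With probability tending to one, all increments of $x-J$ over at most $M$ steps have norm at most $\vartheta$. If $|X|\le\vartheta$, then
$$|\pi_n(X+Y)-X|\le\min(|Y|,2\vartheta)\le2\vartheta^{1-\beta}|Y|^\beta.$$
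Let $\Delta$ denote the change in a statistic caused by removing both $J$ and $\pi_n$. By subadditivity of $|\cdot|^\beta$,
$$\delta\sum_i|\Delta y_i^m|+B^{-1}\sum_b|\Delta\hat c_b|=O_P(\vartheta^{2-\beta}).$$

In particular, $\max_b|\hat c_b-c_{s_b}|\to0$ also holds with jumps. This proves consistency of the variance estimator. It also allows us to assume $g\in C_c^\infty$.

All the $|y_i^m|$ are at most $\log^2n$, so
$$\Delta S_m=O_P(\vartheta^{2-\beta}\log^{2L}n)=o_P(n^{-1/2}).$$
For $h=k\delta\asymp n^{-1/3}$, we have $\Delta\sqrt{Q(k)}=O_P(h^{-1/2}\vartheta^{2-\beta})=o_P(h)$. This is absorbed by the error term in (13) below. From now on, $J=0$ and $\pi_n$ is omitted.

We will often use the following elementary bound. If there are at most $n$ variables $\zeta_i$, with $\|\zeta_i\|_2\le\epsilon$ and $E\zeta_i\zeta_{i'}=0$ for $|i-i'|\ge k$, then
$$\Big\|\delta\sum_i\zeta_i\Big\|_2\le\epsilon\sqrt{2k\delta}. \tag{4}$$

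## 4. Expansion in the sampling step

Fix $\gamma\in(\frac34,1)$ that is not an integer multiple of $2H$. Let $l\ge1$, and let $I_1,\dots,I_l\subset[0,1]$ be intervals of a common length $\varpi$ with disjoint interiors. For $0<h\le T\le1$, put
$$X_a=(\varpi h)^{-1/2}\int_{T-hI_a}dx_u,\qquad D_T(h)=X_1^{\otimes2}\otimes\dots\otimes X_l^{\otimes2}-\frac1{\varpi h}\int_{T-\varpi h}^Tc_u^{\otimes l}\,du .$$

**Proposition 3.** *Let $0<r\le T$. There are square-integrable random tensors $A_j$, not depending on $h$, such that for all $h\in(0,r]$,*
$$\Big\|E[D_T(h)\mid\mathcal F_{T-r}]-\sum_{1\le j<\gamma/(2H)}A_jh^{2jH}\Big\|_2\le C\big(r^H(h/r)^\gamma+r^4\big).$$
*The constant $C$ does not depend on $T,r,h,\varpi$ or the intervals.*

Step 1 of the proof is an iterated Itô expansion along the forward curve, a device from [VZ]; see also [CHPP]. Step 3 uses ratios of successive distances, as in Hepp's treatment of Feynman integrals [He].

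*Proof.* We work entry by entry.

**Step 1: reduction to deterministic kernels.** For $s\le u$, let
$$\theta_s(u)=v_*+\int_{t_*}^sK(u-t)\,\eta(v_t)\,dW_t,\qquad X_a(s)=E[X_a\mid\mathcal F_s].$$
These are martingales in $s$, and $\theta_u(u)=v_u$.

A *term with points* $u_1>\dots>u_k$ is a process
$$F_s=P(X(s))\,\Psi\big(\theta_s(u_1),\dots,\theta_s(u_k)\big),\qquad s\le u_k,$$
where $P$ is a monomial and $\Psi\in C_b^\infty$. We put $u_0=T$. Itô's formula gives
$$E[F_{u_k}\mid\mathcal F_{T-r}]=F_{T-r}+\sum\int_{T-r}^{u_k}\omega(u)\,E[F'_u\mid\mathcal F_{T-r}]\,du. \tag{5}$$
The sum is finite, and each $F'$ is a term with points $u_1,\dots,u_k,u$. Each weight $\omega$ has one of three forms:

| Type | $\omega(u)$ | Drop in $\deg P$ | Bound on $\int\omega$ |
|---|---|---|---|
| (i) | $(\varpi h)^{-1}1_{T-hI_a}(u)$ | 2 | $1$ |
| (ii) | $(\varpi h)^{-1/2}1_{T-hI_a}(u)K(u_i-u)$ | 1 | $Cr^H$ |
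| (iii) | $K(u_i-u)K(u_{i'}-u)$ | 0 | $Cr^{2H}$ |

The last two bounds follow from the Cauchy–Schwarz inequality.

The first part of $D_T(h)$ is a term with no points and $\deg P=2l$. The second part is the integral of a one-point term with $P=1$ against a weight of type (i), for the interval $[0,\varpi]$.

Iterate (5) until the remainders have $l+\lceil4/H\rceil$ points. At most $l$ weights have type (i), and all moments of $X(s)$ are bounded. So the remainders are $O(r^4)$ in $L^2$.

Since $X(T-r)=0$, the only other terms that survive have constant $P$. They therefore contain an even number of weights of type (ii).

Split each integral according to how many points lie in $[T-h,T]$. Write those points as $T-hy_i$. Under this substitution, $\omega(u)\,du$ scales as $1$, $h^H$ and $h^{2H}$ for the three types. Write the other points as $T-\ell_k$, with $h<\ell_1<\dots<\ell_\nu<r$. They can only carry weights of type (iii).

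Thus, up to $O(r^4)$, the conditional expectation is a finite sum, indexed independently of $h$, of expressions
$$\mathcal I(h)=h^{2jH}\int\mathfrak m(dy)\int_{h<\ell_1<\dots<\ell_\nu<r}\ \prod_{k=1}^\nu K(\ell_k-\lambda_k)K(\ell_k-\lambda'_k)\ \Psi\ d\ell. \tag{6}$$
Here:

- $j\ge0$ is an integer;
- $\mathfrak m$ is a measure of bounded mass on a unit cube, independent of $h$;
- each of $\lambda_k,\lambda_k'$ is one of the $hy_i$ or one of $\ell_1,\dots,\ell_{k-1}$;
- $\Psi$ is evaluated at the values of $\theta:=\theta_{T-r}$ at all the points.

**Step 2: power series.** We have
$$(1-z)^{H-1/2}=\sum_{k\ge0}\kappa_kz^k,\qquad0\le\kappa_k\lesssim(1+k)^{-H-1/2}.$$
Hence, for $0\le z<1$,
$$\theta(T-rz)-\theta(T)=\sum_{k\ge1}\xi_kz^k,\qquad\xi_k=\kappa_kr^k\int_{t_*}^{T-r}(T-t)^{H-1/2-k}\eta(v_t)\,dW_t .$$
BDG gives $\|\xi_k\|_p\lesssim r^Hk^{-1-H}$. Therefore
$$\Big\|\sum_{k\ge1}|\xi_k|\Big\|_p\lesssim r^H\quad\text{for all }p.$$

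Replace $\Psi$ in (6) by its Taylor polynomial of degree $\lceil4/H\rceil$ at $(\theta(T),\dots,\theta(T))$. This costs $O(r^4)$ in $L^2$. The new $\Psi$ is a power series in the variables $hy_i/r$ and $\ell_k/r$. Its constant coefficient is bounded. The sum of the absolute values of its other coefficients is $O(r^H)$ in $L^2$.

**Step 3: ratios.** Put $\ell_0=h$, $\ell_{\nu+1}=r$ and $z_k=\ell_k/\ell_{k+1}$ for $0\le k\le\nu$.

Each of $hy_i/r$, $\ell_k/r$, $\lambda_k/\ell_k$ and $\lambda'_k/\ell_k$ is a monomial in $z$, possibly multiplied by some $y_i$. Also,
$$K(\ell_k-\lambda_k)=\ell_k^{H-1/2}(1-\lambda_k/\ell_k)^{H-1/2},\qquad\lambda_k/\ell_k\le z_{k-1},$$
and the same holds for $\lambda'_k$. After integration in $y$, the integrand of (6) is therefore
$$\prod_{k=1}^\nu\ell_k^{2H-1}\sum_{\mathbf m\in\mathbb N_0^{\nu+1}}\phi_{\mathbf m}z^{\mathbf m},$$
with random coefficients $\phi_{\mathbf m}$ that do not depend on $h$.

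Because the $\kappa_k$ are nonnegative, on $[0,1)^\nu\times[0,1]$ we have
$$\sum_{\mathbf m}|\phi_{\mathbf m}|z^{\mathbf m}\le Y\prod_{k<\nu}(1-z_k)^{2H-1},\qquad\|Y\|_2\lesssim1 .$$
Set $z_\nu=1$ and integrate over the other variables. This gives
$$\Big\|\sum_{\mathbf m}|\phi_{\mathbf m}|\,\Pi_{\mathbf m}\Big\|_2\lesssim1,\qquad\Pi_{\mathbf m}:=\prod_{k<\nu}(1+m_k)^{-1}. \tag{7}$$

Let $E_\alpha(\tau)=e^{-\alpha\tau}1_{\tau\ge0}$ and $\alpha_k=2H(j+k)+m_k$. Note that
$$h^{2jH}\prod_{k=1}^\nu\ell_k^{2H}=r^{2H(j+\nu)}\prod_{k=0}^\nu z_k^{2H(j+k)}.$$
The variables $-\log z_k$ sum to $\log(r/h)$. Changing to these variables turns (6) into
$$\mathcal I(h)=r^{2H(j+\nu)}\sum_{\mathbf m}\phi_{\mathbf m}\,(E_{\alpha_0}*\dots*E_{\alpha_\nu})\big(\log(r/h)\big). \tag{8}$$
The majorant above justifies termwise integration.

**Step 4: the convolutions.** Let $S=\{k:\alpha_k<\gamma\}$. For $k\in S$ we have $m_k=0$, so these $\alpha_k$ are distinct multiples of $2H$. For $k\notin S$, the choice of $\gamma$ gives $\alpha_k-\gamma\gtrsim1+m_k$. We claim that, for $\tau\ge0$,
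$$(E_{\alpha_0}*\dots*E_{\alpha_\nu})(\tau)=\sum_{k\in S}C_{k,\mathbf m}e^{-\alpha_k\tau}+O(\Pi_{\mathbf m}e^{-\gamma\tau}),\qquad|C_{k,\mathbf m}|\lesssim\Pi_{\mathbf m}. \tag{9}$$

Suppose $S$ is empty. Multiplying the left side by $e^{\gamma\tau}$ gives the convolution of the $E_{\alpha_k-\gamma}$. Bound the last factor in $L^\infty$ and the others in $L^1$ to get (9).

Suppose $S$ is not empty. The convolution of the factors in $S$ is a linear combination of the $E_{\alpha_k}$, $k\in S$, with bounded coefficients. View the convolution of the remaining factors as a measure $\pi$ on $[0,\infty)$, equal to the unit mass at $0$ if there are none. Then
$$\int e^{\gamma t}\pi(dt)=\prod_{k\notin S}(\alpha_k-\gamma)^{-1}\lesssim\Pi_{\mathbf m}.$$
For $\alpha<\gamma$,
$$(E_\alpha*\pi)(\tau)=e^{-\alpha\tau}\int e^{\alpha t}\pi(dt)-\int_{t>\tau}e^{\alpha(t-\tau)}\pi(dt).$$
The last integral is at most $e^{-\gamma\tau}\int e^{\gamma t}\pi(dt)$. This proves (9).

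**Step 5: conclusion.** By (7)–(9), $\mathcal I(h)$ is a combination of the powers $h^{2iH}$, $0\le i<\gamma/(2H)$, with $L^2$ coefficients independent of $h$. The error is $O(r^{2H(j+\nu)}(h/r)^\gamma)$.

If $j+\nu\ge1$, this error is small enough. If $j=\nu=0$, Step 2 directly gives $\mathcal I(h)=\phi_0+O(r^Hh/r)$.

This proves the proposition, except for an extra constant term $A_0$. To bound it, freeze $\sigma(v)$ at time $T-h$ and use the independence of disjoint Brownian increments. This gives $\|E[D_T(h)\mid\mathcal F_{T-h}]\|_2\lesssim h^H$. Letting $h\to0$ in the expansion shows that $\|A_0\|_2\lesssim r^4$. So $A_0$ can be absorbed in the error. ∎

## 5. Proof of Theorem 1

### 5.1 Cancelling the bias

Define
$$\rho(z,c)=\sum_{l=2}^L\frac1{l!}D^lg(z)[c-z,\dots,c-z],\qquad R_i^m(z)=Z_i^m(z)-\frac1{m\delta}\int_{(i-m)\delta}^{i\delta}\rho(z,c_u)\,du,$$
$$G_n=\sum_{i=1}^nDg(c_{(i-1)\delta})[\epsilon_i],\qquad\epsilon_i=\delta y_i^1-\int_{(i-1)\delta}^{i\delta}c_u\,du .$$
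The $\epsilon_i$ are martingale differences with $\|\epsilon_i\|_p\lesssim\delta$.

On block $b$, expand $g(c_u)$ to order $L$ at $\hat c_b$. By (3), the remainder is $O(n^{-H(2q+1)/4})=o(n^{-1/2})$ in $L^1$.

Every time at distance more than $N\delta$ from the block ends lies in exactly $m$ of the intervals $((i-m)\delta,i\delta]$, $i\in\mathcal B_b$. The block ends contribute $O(BN\delta)=o(n^{-1/2})$. Thus
$$S_m-V=\sum_b\sum_{i\in\mathcal B_b}\big\{Dg(\hat c_b)[\epsilon_i]+\delta R_i^m(\hat c_b)\big\}+o_P(n^{-1/2}).$$

For $b\ge1$, the pilot $\hat c_b$ is $\mathcal F_{s_b}$-measurable. By orthogonality and (3), replacing $Dg(\hat c_b)$ with $Dg(c_{(i-1)\delta})$ costs $O_P(n^{-1/2-H/4})$. On block $0$, the bounded factor $Dg(\hat c_0)$ comes out of the sum. So block $0$ and the omitted indices contribute $O_P(n^{-5/8})$ to the linear terms. Therefore
$$S_m-V-G_n=\delta\sum_b\sum_{i\in\mathcal B_b}R_i^m(\hat c_b)+o_P(n^{-1/2}). \tag{10}$$

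**Lemma 4.** *Suppose a fixed vector $w\in\mathbb R^M$ satisfies $\sum_mw_mm^{2jH}=0$ for $1\le j\le q$. Then*
$$\sum_mw_m(S_m-V-G_n)=o_P(n^{-1/2}).$$

*Proof.* For $i\in\mathcal B_b$, put $R_i=\sum_mw_mR_i^m(\hat c_b)$. Write $\mathbb E_i=E[\,\cdot\mid\mathcal F_{i\delta}]$.

Expand $R_i^m(z)$ by multilinearity. The terms containing no $y$ and no $c_u$ cancel. What remains is an average, over the lag $k$, of a bounded number of terms. Each is a bounded function of $z$ times an entry of $D_{i\delta}(mL\Lambda\delta)$, with $\varpi=1/(L\Lambda)$.

The intervals involved are among $[ak\varpi,(ak+1)\varpi]$, $0\le a<L$. They do not depend on $m$. So $w$ cancels every power in Proposition 3.

First take $b\ge1$. Blocks have length $O(n^{-1/4})$, so Proposition 3 gives
$$\|\mathbb E_{i-k}R_i\|_2\lesssim n^{-H/4}(N/k)^\gamma,\qquad N\le k\le i-i_b. \tag{11}$$
The term $r^4\lesssim n^{-1}$ is absorbed because $k\lesssim n^{3/4}$. Decompose
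$$R_i=\mathbb E_{i_b}R_i+(\mathbb E_{i-N}-\mathbb E_{i_b})R_i+(R_i-\mathbb E_{i-N}R_i). \tag{12}$$
We bound the $L^2$ norm of $\delta\sum_{b\ge1}\sum_{i\in\mathcal B_b}$ of each part.

*First part.* By (11), the norm is at most a constant times
$$B\delta\sum_{k\lesssim n^{3/4}}(N/k)^\gamma\lesssim Nn^{-3\gamma/4}=o(n^{-1/2}).$$

*Second part.* Write it as the telescoping sum, over $k=2^aN$ with $a\ge0$, of
$$\big(\mathbb E_{(i-k)\vee i_b}-\mathbb E_{(i-2k)\vee i_b}\big)R_i .$$
For fixed $k$, these variables are orthogonal when $|i-i'|\ge k$. By (11), their norms are $O(n^{-H/4}2^{-a\gamma})$. By (4), the total is at most a constant times
$$n^{-1/2-H/4}\sqrt N\sum_{a\ge0}2^{a(1/2-\gamma)}=o(n^{-1/2}).$$

*Third part.* Let $R_i^\circ$ be $\sum_mw_mZ_i^m(c_{s_b})$, computed with $dx$ replaced by $\sigma(v_{s_b})\,dW$. Then $\mathbb E_{i-N}R_i^\circ=0$. By (3) and BDG, $\|R_i-R_i^\circ\|_2\lesssim n^{-H/4}$. By (4), we may replace the third part with $R_i^\circ$ at a cost of $O(n^{-1/2-H/4}\sqrt N)$.

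Fix $m$ and $l\ge2$. Given $\mathcal F_{s_b}$, the summand of $R_i^\circ$ with lag $k$ is a multilinear form in $l$ independent centred factors. Each factor depends on the increment of $W$ over one interval.

Summands from different blocks are orthogonal. Within a block, the summands $(i,k)$ and $(i',k')$ are orthogonal unless their latest intervals overlap and their earliest intervals overlap. Indeed, otherwise one centred factor is independent of all the others. The two overlaps force $|i-i'|<m$ and $|k-k'|\le1$.

So only $O(n\Lambda)$ pairs contribute, and
$$\Big\|\delta\sum R_i^\circ\Big\|_2^2\lesssim\delta^2\Lambda^{-2}\,n\Lambda=\frac1{n\Lambda}=o(1/n).$$

*Block $0$.* Take the bounded functions of $\hat c_0$ outside the sum over $i$. The remaining statistics are adapted, bounded in $L^2$, and satisfy (11). The first two parts of (12) are bounded as above. The third part is $O(\delta\sqrt{n^{3/4}N})=o(n^{-1/2})$ by orthogonality alone.

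Together with (10), this proves the lemma. ∎

### 5.2 The pilot estimate of $H$

**Lemma 5.** *On $\Omega_0$, $\hat H-H=O_P(n^{-H/6})$.*

*Proof.* Let $k\in\{k_n,2k_n\}$, $h=k\delta\asymp n^{-1/3}$ and $t=jh$. The difference between $\bar y_j$ and $h^{-1}\int_t^{t+h}f(v_u)\,du$ is $O(k^{-1/2})=O(h)$ in every $L^p$. Linearizing $f$ at $v_t$ gives
$$h^{-H}(\bar y_{j+1}-\bar y_j)=h^{-1/2}\,\nabla f(v_t)\int_{t_*}^{t+2h}\chi\Big(\frac{t-s}h\Big)\eta(v_s)\,dW_s+O_{L^p}(h^H),$$
where
$$\chi(y)=\int_0^1[K(y+u+1)-K(y+u)]\,du.$$
The function $\chi$ is bounded and not identically zero. It vanishes for $y\le-2$ and is $O(y^{H-3/2})$ at infinity.

For $t\ge\sqrt h$, cut the integral at $t'=t-\sqrt h$ and freeze $v$ at $t'$. The errors are $O(h^{(1-H)/2})$ and $O(h^{H/2})$.

The resulting variable $\zeta_j$ is $\mathcal F_{t+2h}$-measurable. Given $\mathcal F_{t'}$, it is centred Gaussian with variance
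$$\|\chi\|_{L^2}^2\,|(\nabla f\,\eta)(v_{t'})|^2+O(h^{1-H}).$$
The variables $\zeta_j^2-E[\zeta_j^2\mid\mathcal F_{t'}]$ are orthogonal at lags above $h^{-1/2}+2$. So $h$ times their sum is $O_{L^2}(h^{1/4})$. The indices with $t<\sqrt h$ contribute $O_P(\sqrt h)$. Since $H\le\frac12$, a Riemann sum approximation yields
$$h^{-2H}Q(k)=\|\chi\|_{L^2}^2\int_0^1|(\nabla f\,\eta)(v_t)|^2dt+O_P(h^{H/2}). \tag{13}$$
The integral is positive on $\Omega_0$, because $\eta$ has full row rank. Taking the ratio for the two values of $k$ proves the lemma. ∎

### 5.3 Conclusion

The vector $(S_m-V-G_n)_{m\le M}$ is $O_P(1)$. Apply Lemma 4 to a basis of the orthogonal complement of the vectors $(m^{2jH})_{m\le M}$, $1\le j\le q$. This gives
$$S_m-V-G_n=\sum_{j=1}^q\Xi_{n,j}\,m^{2jH}+o_P(n^{-1/2}),\qquad\Xi_{n,j}=O_P(1).$$

Expand $m^{2jH}=m^{2j\hat H}e^{2j(H-\hat H)\log m}$ in powers of $H-\hat H$. By (2) and Lemma 5,
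$$\sum_mw_m(\hat H)\,m^{2jH}=O_P(|\hat H-H|^{3q})=O_P(n^{-qH/2})=o_P(n^{-1/2}).$$
Since the weights sum to one and are bounded in probability,
$$\hat V-V=G_n+o_P(n^{-1/2})\quad\text{on }\Omega_0. \tag{14}$$

This holds for each fixed $q>1/H$, and $G_n$ does not depend on $q$. With probability tending to one on $\Omega_0$, the data-driven $q$ lies in a fixed finite set of such integers. So (14) holds for the data-driven $q$ as well.

Finally, we use the central limit theorem for realized covariance [JP, Theorem 5.4.2], which needs no regularity of $c$. It states that $\sqrt n\sum_{i\le nt}\epsilon_i$ converges stably, as a process, to a conditionally centred Gaussian process with independent increments. The conditional covariance of the $(j,k)$ and $(l,m)$ entries of the limit is
$$\int_0^t(c^{jl}_sc^{km}_s+c^{jm}_sc^{kl}_s)\,ds.$$

Approximate the bounded continuous process $Dg(c_t)$ by adapted step processes. By martingale orthogonality, the $L^2$ error in $\sqrt nG_n$ is uniformly small for large $n$. Hence $\sqrt n\,G_n\to\sqrt\Sigma\,\mathcal N$ stably, and Theorem 1 follows from (14). ∎

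## 6. Proof of Theorem 2

Notation in this section is independent of §§3–5.

### Upper bound

Let $y_i=n(x_{i\delta}-x_{(i-1)\delta})^2$. Let $\hat c_i$ be the mean of the preceding $\min(k,i-1)$ values of $y$, clipped to $[\frac12,2]$, with $\hat c_1=1$. Take
$$T_n=\delta\sum_i\{g(\hat c_i)+g'(\hat c_i)(y_i-\hat c_i)\}.$$

By Taylor's formula, $T_n-V$ is a martingale sum of size $O(n^{-1/2})$, plus a term bounded by $C\sum_i\int_{(i-1)\delta}^{i\delta}(c_u-\hat c_i)^2du$. On the $i$th interval,
$$E(c_u-\hat c_i)^2\lesssim\frac1{\min(k,i)}+(k\delta)^{2H}.$$
The choice $k=\lceil n^{2H/(2H+1)}\rceil$ gives the upper bound.

### Lower bound

For each large $n$, we construct a model in $\mathcal H$ whose observations have exactly the law of sampled standard Brownian motion, but whose $V$ differs from $g(1)$. The construction combines a truncated Nosé–Hoover flow [Ho] with Bass's martingale embedding [Ba].

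Put
$$\varepsilon=\varepsilon_0\,n^{-H/(2H+1)},\qquad R=\log n,\qquad e_n=\varepsilon^2R^4 .$$
The constant $\varepsilon_0\in(0,1]$ is chosen later, and implied constants do not depend on it. Since $H<\frac12$, we have $e_n=o(\delta^H)$.

**Step 1: a map preserving Gaussian measure.** Take an even $\psi\in C_c^\infty(\mathbb R)$ with $\psi=1$ on $[-1,1]$, and let $\zeta(z)=z\psi(z/R)$. For any function $\phi$, write $\phi^*(z)=z\phi(z)-\phi'(z)$. If $\varphi$ is the standard normal density, then $(\phi\varphi)'=-\phi^*\varphi$.

Consider the system
$$\dot z=\zeta(z)\psi^*(u),\qquad\dot u=-\zeta^*(z)\psi(u).$$
This vector field, multiplied by $\varphi(z)\varphi(u)$, has zero divergence. So its time-$\varepsilon$ flow $(F,G)$ preserves $N(0,I_2)$. Since $\zeta$ is odd and $\zeta^*$ is even, $F(z,u)$ is odd in $z$.

The field and its derivatives up to order three are $O(R^2)$, and $\varepsilon R^2\to0$. Taylor expansion in time gives, uniformly in $(z,u)$,
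$$\partial_zF=1+\varepsilon\zeta'(z)\psi^*(u)+O(e_n),\qquad\partial_z^2F=\varepsilon\zeta''(z)\psi^*(u)+O(e_n). \tag{15}$$

Uniformly in $R$, we have $|\zeta|\lesssim|z|$, $|\zeta^*|\lesssim1+z^2$ and $|(\zeta^*)'|\lesssim1+|z|$. Hence also
$$G(z,u)=u-\varepsilon\zeta^*(z)\psi(u)+O\big(\varepsilon^2(1+z^4)\big). \tag{16}$$

**Step 2: a hidden chain.** Let $U_0,Z_1,Z_2,\dots$ be independent standard normal variables. Define
$$(X_i,U_i)=(F,G)(Z_i,U_{i-1}).$$
By induction and invariance of $N(0,I_2)$, the variables $X_1,\dots,X_i,U_i$ are independent standard normal.

We have $E\zeta^*(Z_i)=0$. So (16) and BDG give $\|U_{i+k}-U_i\|_p\lesssim\varepsilon\sqrt k+\varepsilon^2k$. This norm is also bounded, since each $U_i$ is standard normal. Hence
$$\|U_{i+k}-U_i\|_p\lesssim\min(1,\varepsilon\sqrt k)\le(\varepsilon^2k)^H. \tag{17}$$

On $[-R,R]$ we have $\zeta'=1$ and $\zeta''=0$. The probability that $|Z_i|>R$ is smaller than every power of $1/n$. So (15) yields
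$$\|\partial_zF(Z_i,U_{i-1})-1-\varepsilon\psi^*(U_{i-1})\|_p+\|\partial_z^2F(Z_i,U_{i-1})\|_p\lesssim e_n. \tag{18}$$

**Step 3: embedding with continuous volatility.** Take $U_0$ to be $\mathcal F_0$-measurable, and let $t_i=i\delta$. The function $\omega(s)=(1-s)(1-3s)$ satisfies $\omega(0)=1$, $\omega(1)=0$ and $\int_0^1\omega=0$.

Suppose $\lambda_i$ is $\mathcal F_{t_{i-1}}$-measurable, with $|\lambda_i|\le\frac12$. On $[t_{i-1},t_i]$, set
$$\vartheta_t=\Big(1+\lambda_i\,\omega\Big(\frac{t-t_{i-1}}\delta\Big)\Big)^{1/2},\qquad Z_i=\delta^{-1/2}\int_{t_{i-1}}^{t_i}\vartheta_t\,dW_t,$$
$$x_t=x_{t_{i-1}}+\sqrt\delta\,E[F(Z_i,U_{i-1})\mid\mathcal F_t].$$
Then $Z_i$ is standard normal and independent of $\mathcal F_{t_{i-1}}$. Since $F$ is odd in $z$, the process $x$ is a continuous martingale. Its increments are $\sqrt\delta X_i$, so its samples have exactly the Brownian law.

By Itô's formula, $dx_t=\sigma_t\,dW_t$, where
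$$\sigma_t=\vartheta_tN_t,\qquad N_t=E[\partial_zF(Z_i,U_{i-1})\mid\mathcal F_t],$$
$$dN_t=\delta^{-1/2}\vartheta_t\,E[\partial_z^2F(Z_i,U_{i-1})\mid\mathcal F_t]\,dW_t .$$

Let $\bar F(u)=\int\partial_zF(z,u)\varphi(z)\,dz$. Choose $\lambda_1=0$ and, for $i\ge2$,
$$1+\lambda_i=\Big(\frac{\partial_zF(Z_{i-1},U_{i-2})}{\bar F(U_{i-1})}\Big)^2 .$$
This makes $\sigma$ continuous at every grid point.

By (15), $|\lambda_i|+|\sigma_t-1|\lesssim\varepsilon$. So for large $n$ the construction is valid and $\frac12\le c\le2$. By (17) and (18), $\|\lambda_i\|_p\lesssim e_n$, and
$$\|\sigma_t-1-\varepsilon\psi^*(U_{i-1})\|_p\lesssim e_n,\qquad t\in[t_{i-1},t_i]. \tag{19}$$

**Step 4: the Hölder bound.** For $|t-s|\le\delta$, BDG, (18), the bound on $\|\lambda_i\|_p$ and continuity of $\sigma$ give
$$\|\sigma_t-\sigma_s\|_p\lesssim e_n(|t-s|/\delta)^{1/2}.$$
For $|t-s|>\delta$, (17) and (19) give
$$\|\sigma_t-\sigma_s\|_p\lesssim e_n+\varepsilon(\varepsilon^2|t-s|/\delta)^H.$$
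In both cases,
$$\|c_t-c_s\|_p\lesssim\big(e_n\delta^{-H}+\varepsilon_0^{1+2H}\big)|t-s|^H .$$
For a small fixed $\varepsilon_0$ and all large $n$, the model therefore lies in $\mathcal H$.

**Step 5: separation.** We have $E\int_0^1c_t\,dt=Ex_1^2=1$. By (19), uniformly in $t$,
$$E(c_t-1)^2=(4+o(1))\,\varepsilon^2E\psi^*(U_0)^2 .$$
The last expectation is positive, since $\psi^*(u)=u$ on $[-1,1]$. As $|c_t-1|\lesssim\varepsilon$, Taylor's formula gives
$$EV-g(1)=(2+o(1))\,g''(1)\,\varepsilon^2E\psi^*(U_0)^2 .$$

Let $E_0$ denote expectation in the model $c\equiv1$, where $V=g(1)$. Any estimator $T_n$ has the same law in the two models. Hence
$$E|T_n-V|+E_0|T_n-g(1)|\ \ge\ |EV-g(1)|\ \ge\ C^{-1}n^{-2H/(2H+1)}$$
for a constant $C$ independent of $n$. This proves the lower bound. ∎

## References

- [Ba] R. F. Bass. Skorokhod imbedding via stochastic integrals. *Séminaire de Probabilités XVII*, 1983.
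- [BR] P. J. Bickel and Y. Ritov. Estimating integrated squared density derivatives: sharp best order of convergence estimates. *Sankhyā A* 50, 1988.
- [CCWX] Z. Chen, M. Cheng, C. D. Wang and Z. Xiong. High-frequency estimation of the leverage effect under rough volatility with microstructure noise. arXiv:2611.00965.
- [CDG] E. Clément, S. Delattre and A. Gloter. An infinite dimensional convolution theorem with applications to the efficient estimation of the integrated volatility. *Stochastic Process. Appl.* 123, 2013.
- [CHLRS] C. H. Chong, M. Hoffmann, Y. Liu, M. Rosenbaum and G. Szymanski. Statistical inference for rough volatility: central limit theorems. *Ann. Appl. Probab.* 34, 2024. arXiv:2210.01216.
- [CHPP] C. Cuchiero, P. P. Hager, J. Pachschwöll and L. Pelizzari. Stochastic Taylor expansions for Volterra equations and their geometry. arXiv:2611.33047.
- [GJR] J. Gatheral, T. Jaisson and M. Rosenbaum. Volatility is rough. *Quant. Finance* 18, 2018.
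- [He] K. Hepp. Proof of the Bogoliubov–Parasiuk theorem on renormalization. *Comm. Math. Phys.* 2, 1966.
- [Ho] W. G. Hoover. Canonical dynamics: equilibrium phase-space distributions. *Phys. Rev. A* 31, 1985.
- [JP] J. Jacod and P. Protter. *Discretization of Processes*. Springer, 2012.
- [JR] J. Jacod and M. Rosenbaum. Quarticity and other functionals of volatility: efficient estimation. *Ann. Statist.* 41, 2013.
- [LL] J. Li and Y. Liu. Efficient estimation of integrated volatility functionals under general volatility dynamics. *Econometric Theory* 37, 2021.
- [LLX] J. Li, Y. Liu and D. Xiu. Efficient estimation of integrated volatility functionals via multiscale jackknife. *Ann. Statist.* 47, 2019.
- [VZ] F. Viens and J. Zhang. A martingale approach for fractional Brownian motions and related path dependent PDEs. *Ann. Appl. Probab.* 29, 2019.
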